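\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\renewcommand{\baselinestretch}{1.1}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Oh}[1]{\ensuremath{\mathcal{O}(#1)}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\noindent{\Large\bfseries Layered Separators and Clustered Colouring of\\
Minor-Closed Graph Classes}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\emph{Abstract.} Suppose that an $n$-vertex graph is to be coloured with $c$ colours so that its largest monochromatic component is as small as possible. For graphs excluding a fixed minor, Linial, Matou\v{s}ek, Sheffet and Tardos proved in 2008 that the worst case lies between $\Omega(n^{2/(2c-1)})$ and \Oh{n^{2/(c+1)}}. We close this gap for every $c$. The answer is $\Theta(n^{1/\alpha_c})$, where $\alpha_c=\frac29\big(3c+1-(-\frac12)^c\big)$. For $c=2,3,4,5$ the exponents are $\frac23,\frac49,\frac8{23},\frac{16}{57}$.

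\medskip\noindent
We also solve the problem for the minor-closed classes that have layered separators of bounded width, namely those excluding an apex graph. Here the answer is $\Theta(n^{2/(2c-1)})$, which is smaller for every $c\geq3$. Both upper bounds come from separators that may be very large, but induce subgraphs that are easy to colour.

\tableofcontents
\newpage
\setlength{\parskip}{1.5ex}

\section{Introduction}

Separators give a simple way to colour a graph without creating large monochromatic components: delete a separator, give one colour to the small pieces that remain, and colour the separator recursively. Together with the separator theorem of Alon, Seymour and Thomas~\cite{AST}, this works for every class that excludes a fixed minor.\footnote{Graphs are finite and simple. A \emph{minor} of $G$ is any graph that results from $G$ by deleting vertices and edges and contracting edges, and $G$ is \emph{$H$-minor-free} if none of its minors is isomorphic to $H$. An \emph{apex} graph is one that becomes planar on deleting a suitable vertex.} With two colours the resulting bound is optimal. With more colours the method is wasteful, since all that it remembers about a separator is the number of vertices.

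Dujmovi\'c, Morin and Wood~\cite{DMW} showed that a separator with linearly many vertices can be more useful than a small one, provided that it meets each layer of a layering in few vertices. They applied this idea to nonrepetitive colourings, queue layouts and graph drawing. We apply it to monochromatic components, and obtain bounds that are optimal up to a constant factor for every number of colours. The next two subsections describe the separators involved, and then the colouring problem and our results.

\subsection{Separators That Are Easy to Colour}

A \emph{layering} of a graph is an ordered partition $(V_0,V_1,\dots)$ of its vertices in which every edge lies within one part, or \emph{layer}, or joins two consecutive layers. Grouping the vertices of a connected graph by their distance from a root gives a \emph{bfs layering}. Following~\cite{DMW}, a tree decomposition has \emph{layered width} at most $\ell$ with respect to a layering if no bag has more than $\ell$ vertices in one layer. The least such $\ell$, over all tree decompositions and layerings, is the \emph{layered treewidth}. We refer to the bags as \emph{layered separators}. A minor-closed class has bounded layered treewidth exactly when some apex graph lies outside it \cite[Theorem~25]{DMW}.

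Three features of a layered separator matter here. Colouring it by the parity of the layers gives monochromatic components of bounded size. Every vertex has few neighbours in it. Finally, for a bfs layering, few of its vertices are adjacent to the root. We exploit the last feature by choosing layered separators one after another, each time contracting all the previous ones into the root. In an apex-minor-free graph, \Oh{m} separators chosen in this way leave components with at most $n/m$ vertices, and there are only \Oh{m} edges between different separators. Their union is then as easy to 2-colour as a graph with $m$ vertices, whatever its actual size (Lemma~\ref{Thin}).

Layered separators of bounded width are not available for a general excluded minor. There we keep the principle and change the measure: we count the disjoint subgraphs of large treewidth that the deleted set contains. This number is small for any smallest set whose deletion makes the graph colourable (Lemma~\ref{Packing}).

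\subsection{Clustered Colourings}

A \emph{$c$-colouring} of a graph gives each vertex one of $c$ colours; adjacent vertices may receive the same colour. A \emph{monochromatic component} is a component of the subgraph induced by one colour. A colouring has \emph{clustering} $k$ if no monochromatic component has more than $k$ vertices. See \cite{Survey} for a survey.

Clustering as a function of the number of vertices was studied for planar graphs by Kleinberg, Motwani, Raghavan and Venkatasubramanian~\cite{KMRV}. Linial, Matou\v{s}ek, Sheffet and Tardos~\cite{LMST} proved that, for fixed $H$ and $c$, every $n$-vertex $H$-minor-free graph is $c$-colourable with clustering \Oh{n^{2/(c+1)}}. They also constructed $K_{c+3}$-minor-free graphs that require clustering $\Omega(n^{2/(2c-1)})$. These bounds agree for $c=2$, and leave a gap for every $c\geq3$. For three colours, Dujmovi\'c, Morin, Norin and Wood~\cite{DMNW} improved the upper bound to \Oh{n^{4/9}} for planar graphs. Dujmovi\'c, Houdrouge and Morin~\cite{DHM} recently extended this to every excluded minor, with the lower bound remaining at $\Omega(n^{2/5})$.

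We determine the exponent for all $c$. Define
\begin{equation}
\label{Alpha}
\alpha_0:=0,\qquad \alpha_1:=1,\qquad \alpha_{c+1}:=1+\tfrac12(\alpha_c+\alpha_{c-1}).
\end{equation}
This sequence is increasing, and $\alpha_c=\frac29\big(3c+1-(-\frac12)^c\big)$. We prove that $H$-minor-free graphs are $c$-colourable with clustering \Oh{n^{1/\alpha_c}} (Theorem~\ref{MinorUpper}), and that $K_{c+4}$-minor-free graphs can require clustering $\Omega(n^{1/\alpha_c})$ (Theorem~\ref{MinorLower}). The upper bound is new for $c\geq4$, and the lower bound is new for $c\geq3$. In particular, the exponent $\frac49$ in~\cite{DHM} cannot be improved. For large $c$ the exponent is about $\frac{3}{2c}$, whereas the earlier bounds were about $\frac1c$ and $\frac2c$.

If $H$ is apex, then layered separators reduce the clustering to \Oh{n^{2/(2c-1)}} (Theorem~\ref{ApexUpper}). This too is optimal for a suitable $H$ (Theorem~\ref{ApexLower}). The exponents compare as follows.

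\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccccc}
\hline
number of colours & 2 & 3 & 4 & 5 & $c$\\
\hline
previous upper bound \cite{LMST,DHM} & $2/3$ & $4/9$ & $2/5$ & $1/3$ & $2/(c+1)$\\
any excluded minor (tight) & $2/3$ & $4/9$ & $8/23$ & $16/57$ & $1/\alpha_c$\\
excluded apex minor (tight) & $2/3$ & $2/5$ & $2/7$ & $2/9$ & $2/(2c-1)$\\
\hline
\end{tabular}
\end{center}

\noindent
Along the way we obtain clustering \Oh{n^{1/(c-1)}} for every class of bounded layered treewidth, minor-closed or not (Theorem~\ref{LayeredUpper}).

The upper bounds are proved in Sections~\ref{sec:Layered}--\ref{sec:Minor}, and the lower bounds in Section~\ref{sec:Lower}. Constants hidden by asymptotic notation may depend on $H$ and $c$.

\section{Treewidth and Separators}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} $B_x\subseteq V(G)$ to each node $x$ of a tree, so that the ends of each edge share a bag, and the nodes whose bags contain any given vertex form a non-empty subtree. The \emph{treewidth} of $G$ is the least $w$ for which this can be done with bags of at most $w+1$ vertices. For a real number $q>0$, a set $S\subseteq V(G)$ is a \emph{$q$-separator} if every component of $G-S$ has at most $q$ vertices. We often identify a component with its vertex set. The first lemma is standard; see~\cite{RS2}.

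\begin{lem}
\label{Bags}
For every tree decomposition of a graph with $n\geq1$ vertices and every $q>0$, there is a $q$-separator that is the union of fewer than $n/q$ bags. In particular, some bag is an $\frac n2$-separator.
\end{lem}

\begin{proof}
Root the tree. While more than $q$ vertices remain, take a lowest node $x$ such that the bags of the subtree rooted at $x$ contain more than $q$ remaining vertices. Select $B_x$, and discard all the vertices in the bags of this subtree. Fewer than $n/q$ bags are selected. After deleting them, each component consists either of vertices discarded from the subtree of one child of a selected node, or of vertices never discarded. In both cases it has at most $q$ vertices.
\end{proof}

We use two facts about $H$-minor-free graphs. First, Mader~\cite{Mader} proved that there is an integer $\delta=\delta(H)$ such that every $H$-minor-free graph with $n$ vertices has at most $\delta n$ edges. The second is the following.

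\begin{thm}[Demaine and Hajiaghayi~\cite{DH}]
\label{Grid}
For every graph $H$ there is a constant $\gamma$ such that, for every positive integer $t$, every $H$-minor-free graph with treewidth at least $\gamma t$ has the $t\times t$ grid as a minor.
\end{thm}

The following \emph{halving process} builds a $q$-separator of an $n$-vertex graph. As long as the current graph has a component $D$ with $|D|>q$, \emph{split} $D$ by deleting a $\frac{|D|}2$-separator of $D$. For $j\geq0$, let $\mathcal D_j$ be the set of split components $D$ with $2^jq<|D|\leq2^{j+1}q$. Any two split components are disjoint or nested, and in the nested case one is at most half as large as the other. Thus
\begin{equation}
\label{Halving}
\text{the members of $\mathcal D_j$ are pairwise disjoint, and } |\mathcal D_j|\leq \frac{n}{2^jq}.
\end{equation}

Let $\nu_w(G)$ be the maximum number of pairwise vertex-disjoint subgraphs of $G$ that each have treewidth at least $w$. The next lemma refines the classical \Oh{n/\sqrt q} bound \cite{LT,AST}.

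\begin{lem}
\label{Separator}
Fix a graph $H$ and an integer $w\geq2$. For every $q\geq1$, every $n$-vertex $H$-minor-free graph $G$ has a $q$-separator of size
$$\mathcal O\Big(\frac nq+\sqrt{\frac{n\,\nu_w(G)}{q}}\,\Big).$$
In particular, $G$ has a $q$-separator of size \Oh{n/\sqrt q}.
\end{lem}

\begin{proof}
Consider a subgraph $D$ of $G$, and let $t:=w(\lfloor\sqrt{\nu_w(D)}\rfloor+1)$. The $t\times t$ grid contains more than $\nu_w(D)$ disjoint $w\times w$ grids, each with treewidth $w$. So it is not a minor of $D$. By Theorem~\ref{Grid} and Lemma~\ref{Bags}, $D$ can be split by deleting $\Oh{1+\sqrt{\nu_w(D)}}$ vertices.

Run the halving process with these separators. By \eqref{Halving}, $\sum_{D\in\mathcal D_j}\nu_w(D)\leq\nu_w(G)$. By the Cauchy--Schwarz inequality,
$$\sum_{D\in\mathcal D_j}\big(1+\sqrt{\nu_w(D)}\big)\leq\frac{n}{2^jq}+\sqrt{\frac{n\,\nu_w(G)}{2^jq}}.$$
Summing over $j\geq0$ proves the first claim. The second follows since $\nu_w(G)\leq n$.
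\end{proof}

\section{Graphs of Bounded Layered Treewidth}
\label{sec:Layered}

This section colours a graph by removing layered separators recursively, as in \cite{DMW}, but with a recursion of constant depth. Each depth receives its own colour. One spare colour, shared by all depths, cuts the separators into pieces that span few layers. Keeping a colour out of selected layers is a familiar device in clustered colouring; see \cite{LW,DEMWW}, and see \cite{Products} for related bounds on graph products.

\begin{lem}
\label{Spare}
Let $d,\ell\geq1$ be integers and let $k\geq1$. Let $G$ be a graph with at most $k^d$ vertices that has a tree decomposition of layered width at most $\ell$ with respect to $(V_0,V_1,\dots)$. Then $G$ has a colouring with colours $0,1,\dots,d$ and clustering $2d\ell k$, in which no vertex of $V_0$ is coloured $0$.
\end{lem}

\begin{proof}
We define sets $U_1,\dots,U_{d-1}$ in turn, so that $U_1\cup\dots\cup U_i$ is a $k^{d-i}$-separator. Each component of $G-(U_1\cup\dots\cup U_{i-1})$ has at most $k^{d-i+1}$ vertices. Applying Lemma~\ref{Bags} to the tree decomposition restricted to this component gives a $k^{d-i}$-separator of the component with at most $\ell k$ vertices in each layer. Let $U_i$ be the union of these separators. Then each component of $G[U_i]$ has at most $\ell k$ vertices in each layer.

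Give colour $d$ to the vertices outside $U_1\cup\dots\cup U_{d-1}$. For $i\in\{1,\dots,d-1\}$, give a vertex in $U_i\cap V_j$ colour $0$ if $j\equiv2i\pmod{2d}$, and colour $i$ otherwise. No vertex of $V_0$ is coloured $0$.

A component of colour $d$ has at most $k$ vertices. A component of colour $i\in\{1,\dots,d-1\}$ lies in one component of $G[U_i]$ and meets fewer than $2d$ layers, so it has at most $2d\ell k$ vertices. Colour $0$ occurs only in even layers. So a component of colour $0$ lies in a single layer, and this layer determines the set $U_i$ that contains it. Hence it has at most $\ell k$ vertices.
\end{proof}

Lemma~\ref{Spare} with $d=c-1$ implies:

\begin{thm}
\label{LayeredUpper}
For $c\geq2$, every $n$-vertex graph with layered treewidth $\ell$ is $c$-colourable with clustering $2(c-1)\ell\,n^{1/(c-1)}$.
\end{thm}

\section{Root Paths}

To improve on Theorem~\ref{LayeredUpper} we need layered separators that are connected to the root. A \emph{root path} in a rooted tree is a path with the root as one end. This section checks that the construction in \cite{DMW} can be carried out with the root paths of any prescribed spanning tree.

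For surfaces this is what the proof of \cite[Theorem~12]{DMW} shows. The spanning tree is taken there to be a bfs tree, but this is used only to count the vertices of a bag in one layer.

\begin{lem}[\cite{DMW}]
\label{Surface}
If $T$ is a rooted spanning tree of a graph $G$ with Euler genus $g$, then $G$ has a tree decomposition in which each bag is the vertex set of a union of at most $2g+3$ root paths of $T$.
\end{lem}

A graph $G$ is \emph{strongly $h$-almost-embeddable} if there is a set $A$ of at most $h$ vertices such that $G-A=G_0\cup G_1\cup\dots\cup G_s$, where $s\leq h$ and the following hold:
\begin{itemize}
\item $G_0$ has an embedding in a surface of Euler genus at most $h$, with disjoint facial cycles $F_1,\dots,F_s$;
\item the \emph{vortices} $G_1,\dots,G_s$ are disjoint, and $V(G_i)\cap V(G_0)=V(F_i)$;
\item for each $i\geq1$ there are sets $Y_z\subseteq V(G_i)$, for $z\in V(F_i)$, with $z\in Y_z$ and $|Y_z|\leq h+1$, such that each edge of $G_i$ has both ends in some $Y_z$, and for each $v\in V(G_i)$ the set $\{z:v\in Y_z\}$ is non-empty and connected in $F_i$;
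\item every neighbour of a vertex in $A$ lies in $A$ or in a vortex.
\end{itemize}
Cliques in such a graph have \Oh{h} vertices \cite[Lemma~21]{DMW}. The \emph{torso} of a bag $B_x$ is obtained from $G[B_x]$ by making $B_x\cap B_y$ a clique for each neighbour $y$ of $x$. We use the following structure theorem, in the form given in \cite[Section~5]{DMW}.

\begin{thm}[Dvo\v{r}\'ak and Thomas~\cite{DT}]
\label{Structure}
For every apex graph $H$ there is an integer $h$ such that every $H$-minor-free graph has a tree decomposition whose torsos are spanning subgraphs of strongly $h$-almost-embeddable graphs.
\end{thm}

\begin{lem}
\label{RootPaths}
For every apex graph $H$ there is an integer $\ell$ with the following property. If $T$ is a rooted spanning tree of an $H$-minor-free graph $G$, then $G$ has a tree decomposition in which each bag is covered by at most $\ell$ root paths of $T$.
\end{lem}

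\begin{proof}
Start with the tree decomposition from Theorem~\ref{Structure}. It suffices to find, for each torso, a tree decomposition whose bags are covered by boundedly many root paths of $T$. Indeed, two adjacent torsos intersect in a clique, which lies in a bag of each of their decompositions, and joining these two bags glues the decompositions together.

Fix a bag $B$, and let $G^+$ be a strongly $h$-almost-embeddable graph with vertex set $B$ that contains its torso. Use the above notation for $G^+$. The neighbourhood of each component of $G-B$ is a clique in $G^+$. For $v\in B$, let $p(v)$ be the nearest proper ancestor of $v$ in $T$ that lies in $B$, and call $v$ an \emph{orphan} if there is none. The path in $T$ from $v$ to $p(v)$ is an edge or has its interior in one component of $G-B$. So $vp(v)\in E(G^+)$. If the root of $T$ is in $B$, then it is the only orphan. Otherwise every orphan has a neighbour in the component of $G-B$ containing the root. In both cases there are \Oh{h} orphans.

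Let $G_0'$ be obtained from $G_0$ by adding a vertex $r$ adjacent to the orphans in $G_0$ and to all the vertices of $F_1\cup\dots\cup F_s$. Then $G_0'$ has Euler genus \Oh{h}, since one new handle for each orphan and for each $F_i$ suffices. Define a spanning tree $T'$ of $G_0'$ rooted at $r$ as follows. Each neighbour of $r$ has parent $r$. Every other vertex $v$ of $G_0$ has parent $p(v)$. This is valid because such a vertex $v$ is in no vortex, so all its edges in $G^+$ belong to $G_0$. Apart from $r$, the vertices of a root path of $T'$ lie on one root path of $T$, and at most one of them is in $F_1\cup\dots\cup F_s$.

Apply Lemma~\ref{Surface} to $G_0'$ and $T'$. From each bag remove $r$, add $Y_z$ for each vertex $z$ of $F_1\cup\dots\cup F_s$ in the original bag, and add $A$. For each vertex $v$ of a vortex, $\{z:v\in Y_z\}$ is connected in $G_0$, so the new bags containing $v$ form a subtree. Hence we obtain a tree decomposition of $G^+$. Each bag is covered by \Oh{h} root paths of $T$ and \Oh{h^2} further vertices, and each further vertex lies on a root path.
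\end{proof}

If $T$ is a bfs tree, then each root path has at most one vertex in each bfs layer. In this case the decomposition in Lemma~\ref{RootPaths} has layered width at most $\ell$.

\section{Excluding an Apex Graph}

The next lemma is the heart of the apex-minor-free case. Note that its bound on the clustering does not depend on $q$. Growing a connected set by shortest paths, on which later vertices have few neighbours, is an idea also used by van den Heuvel et al.~\cite{HOQRS}.

\begin{lem}
\label{Thin}
Fix an apex graph $H$. For all $m,q\geq1$, every connected $H$-minor-free graph $G$ with at most $mq$ vertices has a non-empty $q$-separator $S$ such that $G[S]$ is connected and is $2$-colourable with clustering \Oh{m^{2/3}}.
\end{lem}

\begin{proof}
Let $\ell$ be given by Lemma~\ref{RootPaths}. Let $B_0$ consist of one vertex, and initialise $S:=B_0$. We run the halving process on $G-B_0$, keeping $G[S]$ connected.

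In step $i\geq1$, let $D_i$ be a component of $G-S$ with more than $q$ vertices. In $G[S\cup D_i]$, contract $S$ to a vertex $r$. The result is a connected minor of $G$. Apply Lemma~\ref{RootPaths} to a bfs tree of this minor rooted at $r$, and apply Lemma~\ref{Bags} to the resulting decomposition restricted to $D_i$. We obtain at most $\ell$ root paths whose vertices, other than $r$, form a $\frac{|D_i|}2$-separator $B_i$ of $D_i$. Add $B_i$ to $S$. Then $G[S]$ is still connected, and $G[B_i]$ has at most $\ell$ components. By \eqref{Halving} the process stops after at most $2m$ steps, and $S$ is then a $q$-separator.

For $j\geq1$, the \emph{$j$-th slice} of $B_i$ is the set of its vertices at distance $j$ from $r$ in step $i$. Regard $B_0$ as its own first slice. Each slice has at most $\ell$ vertices. Call the $j$-th and $(j+1)$-th slices of the same set $B_i$ \emph{consecutive}. Each edge of $G[B_i]$ lies within a slice or joins consecutive slices.

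Call an edge between distinct sets $B_i$ and $B_{i'}$ a \emph{cross edge}. We claim that there are \Oh{m} cross edges. Say $uv$ is a cross edge with $u\in B_i$, $v\in B_{i'}$ and $i<i'$. Since $u$ is in $S$ before step $i'$, the vertex $v$ is in the first slice of $B_{i'}$. If $i\geq1$, then $v$ is outside $S$ before step $i$ and is adjacent to $u\in D_i$, so $v\in D_i$. Hence the neighbours of $v$ in $B_i$ lie in at most three slices, which is also true for $i=0$. So at most $3\ell^2$ edges join $B_i$ and $B_{i'}$. Contracting each component of each $G[B_i]$ turns $G[S]$ into an $H$-minor-free graph with at most $2m\ell+1$ vertices, and thus with \Oh{m} edges. So only \Oh{m} pairs $B_i,B_{i'}$ are joined by an edge. This proves the claim.

Call a slice \emph{special} if it contains an end of a cross edge, and \emph{ordinary} otherwise. Let $X$ be the union of the special slices and the slices consecutive to them. Then $|X|\in\Oh{m}$. By Lemma~\ref{Separator}, $G[X]$ has an $m^{2/3}$-separator $R$ of size \Oh{m^{2/3}}. We give all the vertices of a slice the same colour, as follows.
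\begin{itemize}
\item An ordinary $j$-th slice is red if $j$ is even, and blue if $j$ is odd.
\item A special slice is red if it meets $R$ or is consecutive to a slice that meets $R$. Otherwise it is blue.
\end{itemize}

Let $M$ be a monochromatic component of $G[S]$. Every edge of $G[S]$ leaving an ordinary slice goes to a consecutive slice, and consecutive ordinary slices have different colours. So if $M$ meets no special slice, then $|M|\leq\ell$. Otherwise, every ordinary slice that meets $M$ is consecutive to a special slice that meets $M$. There are at most $3|R|$ red special slices, so if $M$ is red then $|M|\leq9\ell|R|$. A blue special slice and the slices consecutive to it are contained in $X\setminus R$. So if $M$ is blue then $M\subseteq X\setminus R$, implying $|M|\leq m^{2/3}$.
\end{proof}

We now combine Lemmas~\ref{Spare} and~\ref{Thin}. One of the two colours on the separator is reused as the spare colour.

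\begin{thm}
\label{ApexUpper}
For each fixed apex graph $H$ and integer $c\geq2$, every $n$-vertex $H$-minor-free graph $G$ is $c$-colourable with clustering \Oh{n^{2/(2c-1)}}.
\end{thm}

\begin{proof}
For $c=2$, Lemma~\ref{Separator} gives an $n^{2/3}$-separator of size \Oh{n^{2/3}}, which we take as one colour class, as in \cite{LMST}. Now assume that $c\geq3$. We may assume that $G$ is connected. Let $k:=n^{2/(2c-1)}$, so that $n=k^{3/2}k^{c-2}$. Let $S$ be given by Lemma~\ref{Thin} with $m=k^{3/2}$ and $q=k^{c-2}$. Colour $G[S]$ with colours $0$ and $c-1$ and clustering \Oh{k}.

Let $D$ be a component of $G-S$. Contract $S$ to a vertex $r$ in $G[S\cup D]$, and let $V_j$ be the set of vertices at distance $j+1$ from $r$. By Lemma~\ref{RootPaths}, $D$ has a tree decomposition of layered width at most $\ell$ with respect to $(V_0,V_1,\dots)$. By Lemma~\ref{Spare} with $d=c-2$, we can colour $D$ with colours $0,\dots,c-2$ and clustering \Oh{k}, without using colour $0$ on $V_0$. Since $V_0$ contains all the neighbours of $S$ in $D$, no edge between $S$ and $D$ is monochromatic. Doing this for every $D$ gives the desired colouring.
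\end{proof}

\section{Excluding an Arbitrary Minor}
\label{sec:Minor}

Dujmovi\'c, Morin, Norin and Wood~\cite{DMNW} observed that a smallest $q$-separator of an $n$-vertex planar graph induces a subgraph of treewidth $\Oh{1+\sqrt{n/q}}$. This section develops their minimality argument in two ways. We consider a smallest set $S$ whose deletion leaves a $c$-colourable graph, where $q$-separators are the case $c=1$. And we bound $\nu_w(G[S])$ in place of the treewidth, so that Lemma~\ref{Separator} applies.

The tool is the Flat Wall Theorem. A \emph{$t$-wall} is a subdivided hexagonal grid; see \cite{KTW} for the formal definition. It is the union of disjoint horizontal paths $P_1,\dots,P_t$, numbered from top to bottom, and disjoint vertical paths $Q_1,\dots,Q_t$, numbered from left to right, where each $P_i\cap Q_j$ is a non-empty path. Its \emph{corners} are the ends of $P_1$ and $P_t$, and its \emph{perimeter} is the cycle in $P_1\cup P_t\cup Q_1\cup Q_t$. Every graph of sufficiently large treewidth contains a $t$-wall as a subgraph~\cite{RS5}.

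Let $W$ be a wall in a graph $G$, with perimeter $F$. The \emph{compass} of $W$ is the subgraph induced by $F$ and the components of $G-V(F)$ that meet $W$. The wall is \emph{flat} in $G$ if its compass does not contain two disjoint paths, each joining diagonally opposite corners.

\begin{thm}[Robertson and Seymour~\cite{RS13}; also see \cite{KTW}]
\label{FlatWall}
For every graph $H$ there is an integer $a$ such that for every $t\geq3$ there is an integer $t'$ with the following property. For every $t'$-wall $W'$ in an $H$-minor-free graph $G$, there is a set $A$ of at most $a$ vertices and a $t$-wall $W\subseteq W'-A$ that is flat in $G-A$.
\end{thm}

It is important that $a$ does not depend on $t$.

\begin{lem}
\label{Centres}
For every graph $H$ there is an integer $a$ such that for every integer $p\geq1$ there is an integer $w\geq2$ with the following property. Let $G'$ be a subgraph with treewidth at least $w$ of an $H$-minor-free graph $G$. Then there is a set $A\subseteq V(G)$ with $|A|\leq a$, a connected subgraph $C$ of $G'$, and $p$ vertices of $G'$ that each have a neighbour in $C$ and lie in distinct components of $G-(A\cup V(C))$.
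\end{lem}

\begin{proof}
Let $t:=2p+1$. For $w$ large enough, Theorem~\ref{FlatWall} gives a set $A$ of at most $a$ vertices and a $t$-wall $W$ in $G'-A$ that is flat in $G-A$. For $i\in\{1,\dots,p\}$, choose a vertex $v_i$ of $P_2\cap Q_{2i}$. None of these vertices is on the perimeter. Let $C:=W-\{v_1,\dots,v_p\}$.

The union of $P_1$, $P_t$ and the odd-numbered vertical paths is a connected subgraph of $C$. The two parts of $Q_{2i}-v_i$ meet $P_1$ and $P_t$ respectively. Each horizontal segment between neighbouring vertical paths has an end in an odd-numbered one. So $C$ is connected. Each $v_i$ has a neighbour in $C$ on $Q_{2i}$.

Suppose that two of the chosen vertices are in one component of $G-(A\cup V(C))$. Then for some $i<j$ there is a $v_iv_j$-path $J$ in $G-A$ with no internal vertex in $W$. This path lies in the compass of $W$. Starting at the top-left corner, follow $P_1$ to $Q_{2i}$, descend $Q_{2i}$ to $v_i$, follow $J$ to $v_j$, descend $Q_{2j}$ to $P_t$, and follow $P_t$ to the bottom-right corner. Starting at the top-right corner, follow $P_1$ to $Q_{2i+1}$, descend $Q_{2i+1}$ to $P_t$, and follow $P_t$ to the bottom-left corner. Since $2i<2i+1<2j$, these two paths are disjoint. This contradicts the flatness of $W$.
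\end{proof}

\begin{lem}
\label{Packing}
For every graph $H$ there is an integer $w\geq2$ with the following property. Let $G$ be an $n$-vertex $H$-minor-free graph, and let $N\geq1$. Assume that every subgraph of $G$ with at most $N$ vertices is $c$-colourable with clustering $k$. Let $S$ be a smallest set of vertices such that $G-S$ is $c$-colourable with clustering $k$. Then $\nu_w(G[S])\leq\delta n/N$.
\end{lem}

\begin{proof}
Let $a$ and $w$ be given by Lemma~\ref{Centres} with $p:=2a+\delta+1$. Let $G_1,\dots,G_\nu$ be disjoint subgraphs of $G[S]$, each with treewidth at least $w$. Applying Lemma~\ref{Centres} to the subgraph $G_i$ of $G$ gives a set $A_i$, a connected subgraph $C_i$, and $p$ vertices, which we call the \emph{centres} of $G_i$. Define
$$A:=A_1\cup\dots\cup A_\nu\qquad\text{and}\qquad Y:=A\cup V(C_1)\cup\dots\cup V(C_\nu).$$
Call a component of $G-Y$ \emph{large} if it has more than $N$ vertices, and \emph{small} otherwise. There are $p\nu$ centres. They all belong to $S$, and none belongs to any $C_i$. We count them in three groups.

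(a) Centres in $A$: There are at most $|A|\leq a\nu$ of these.

(b) Centres in large components: Contract each $C_i$ and each large component to a vertex, and delete all other vertices. The result is a minor of $G$ with at most $\nu+n/N$ vertices. A centre of $G_i$ in a large component $D$ gives an edge of this minor between $C_i$ and $D$. No two centres of $G_i$ are in the same component, since $A_i\cup V(C_i)\subseteq Y$. So distinct centres give distinct edges, and there are at most $\delta(\nu+n/N)$ such centres.

(c) Centres in small components: Let $U$ be the union of the small components, and let $S':=(S\cup A)\setminus U$. Since $Y\subseteq S'$, the graph $G-S'$ is the disjoint union of the small components and a subgraph of $G-S$. So $G-S'$ is $c$-colourable with clustering $k$. By the choice of $S$ we have $|S'|\geq|S|$, implying $|S\cap U|\leq|A|$. So there are at most $a\nu$ such centres.

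In total, $(2a+\delta+1)\nu\leq2a\nu+\delta(\nu+n/N)$. Hence $\nu\leq\delta n/N$.
\end{proof}

The recurrence \eqref{Alpha} arises by alternating between Lemmas~\ref{Packing} and~\ref{Separator}.

\begin{lem}
\label{Induction}
For every graph $H$ and integer $c\geq1$ there is a constant $K$ such that the following hold for every $k\geq1$ and every $n$-vertex $H$-minor-free graph $G$:
\begin{enumerate}[(a)]
\item if $n\leq k^{\alpha_c}$, then $G$ is $c$-colourable with clustering $Kk$;
\item there is a set $Z$ of at most $Knk^{1-\alpha_{c+1}}$ vertices such that $G-Z$ is $c$-colourable with clustering $Kk$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $c$. For $c=1$, part (a) is trivial, and part (b) follows from Lemma~\ref{Separator} since $\alpha_2=\frac32$. Assume that both parts hold for $c$ with constant $K$. Let $S$ be a smallest set such that $G-S$ is $c$-colourable with clustering $Kk$. By (b),
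$$|S|/k\leq Kn\,k^{-\alpha_{c+1}}.$$
If $n\leq k^{\alpha_{c+1}}$ then $|S|\leq Kk$, and giving $S$ a new colour proves (a) for $c+1$.

Now let $n$ be arbitrary. By (a) for $c$, Lemma~\ref{Packing} applies with $N=k^{\alpha_c}$ and clustering $Kk$. Thus $\nu_w(G[S])\leq\delta n\,k^{-\alpha_c}$. By Lemma~\ref{Separator}, $G[S]$ has a $k$-separator $Z$ of size
$$\mathcal O\big(n\,k^{-\alpha_{c+1}}+n\,k^{-(\alpha_c+\alpha_{c+1})/2}\big).$$
Since $\alpha_c\leq\alpha_{c+1}$, the second term dominates, and by \eqref{Alpha} it equals $nk^{1-\alpha_{c+2}}$. Giving $S\setminus Z$ a new colour proves (b) for $c+1$.
\end{proof}

Lemma~\ref{Induction}(a) with $k=n^{1/\alpha_c}$ implies the following theorem. The cases $c=2$ and $c=3$ were proved in \cite{LMST} and \cite{DHM} respectively.

\begin{thm}
\label{MinorUpper}
For each fixed graph $H$ and integer $c\geq1$, every $n$-vertex $H$-minor-free graph is $c$-colourable with clustering \Oh{n^{1/\alpha_c}}.
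\end{thm}

\section{Lower Bounds}
\label{sec:Lower}

This section shows that Theorems~\ref{MinorUpper} and~\ref{ApexUpper} are tight. To \emph{attach} a graph $F$ to a clique $X$ is to add a new copy of $F$ and all the edges between this copy and $X$. The result is a clique-sum of the original graph and the complete join of $F$ with $K_{|X|}$. We use two standard facts about clique-sums. A complete graph that is a minor of a clique-sum is a minor of a summand. The same holds for a 4-connected graph, if the sum is over a clique with at most three vertices.

We start with a general excluded minor. Fix an integer $k\geq1$. Say a graph $G$ is \emph{$(c,z)$-robust} if there is no set $Z$ of fewer than $z$ vertices such that $G-Z$ is $c$-colourable with clustering $k$. (Only the empty graph is $0$-colourable.) The disjoint union of $p$ copies of a $(c,z)$-robust graph is $(c,pz)$-robust. For $c\geq0$, define
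$$\beta_c:=1+\alpha_c-\alpha_{c+1}\qquad\text{and}\qquad z_c:=\lceil k^{\beta_c}\rceil.$$
Then $\beta_0=0$, and \eqref{Alpha} gives
\begin{equation}
\label{Beta}
2\beta_{c+1}=1-\beta_c=\alpha_{c+1}-\alpha_c.
\end{equation}
In particular, $0\leq\beta_c\leq\frac12$.

Our construction starts with a grid. Graphs attached to its edges force the grid to be monochromatic, and graphs attached to its vertices force many more vertices into the same component.

\begin{lem}
\label{Robust}
For every $c\geq0$ there is a $(c,z_c)$-robust $K_{c+4}$-minor-free graph $G_c$ with \Oh{k^{\alpha_c}} vertices.
\end{lem}

\begin{proof}
If fewer than $z$ vertices of the $2z\times2z$ grid are marked, then more than $z$ rows and more than $z$ columns contain no marked vertex. Their union is a connected set of more than $z^2$ unmarked vertices. Call this observation $(\star)$.

Let $G_0$ be a single vertex, and let $G_1$ be the $2z_1\times2z_1$ grid. Since $z_0=1$ and $z_1=\lceil\sqrt k\rceil$, these graphs have the claimed properties by $(\star)$. For $c\geq1$, construct $G_{c+1}$ from the $2z_{c+1}\times2z_{c+1}$ grid $\Gamma$ as follows:
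\begin{itemize}
\item to each vertex of $\Gamma$ attach one copy of $G_c$;
\item to each edge of $\Gamma$ attach $\lceil2k/z_{c-1}\rceil$ copies of $G_{c-1}$.
\end{itemize}

The graph $G_{c+1}$ is built by clique-sums from a planar graph, copies of $G_c$ joined to one vertex, and copies of $G_{c-1}$ joined to two vertices. So it is $K_{c+5}$-minor-free. Since $1-\beta_{c-1}+\alpha_{c-1}=\alpha_c$, we attach \Oh{k^{\alpha_c}} vertices to each vertex and to each edge of $\Gamma$. By \eqref{Beta}, $\Gamma$ has \Oh{k^{\alpha_{c+1}-\alpha_c}} vertices and edges. So $G_{c+1}$ has \Oh{k^{\alpha_{c+1}}} vertices.

Suppose that $|Z|<z_{c+1}$, and that $G_{c+1}-Z$ has a $(c+1)$-colouring with clustering $k$. For each vertex of $Z$ mark one vertex of $\Gamma$: the vertex itself if it is in $\Gamma$, and otherwise a vertex of the clique to which its copy is attached. By $(\star)$, there is a connected set $U$ of more than $z_{c+1}^2$ unmarked vertices in $\Gamma$. The copies attached to the vertices and edges of $\Gamma[U]$ avoid $Z$.

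Consider an edge $uv$ of $\Gamma[U]$. The union $F$ of the copies attached to $uv$ is $(c-1,2k)$-robust. Fewer than $k$ vertices of $F$ have the colour of $u$, and fewer than $k$ have the colour of $v$. If these two colours were different, then deleting these vertices from $F$ would leave a $(c-1)$-colouring with clustering $k$, which is impossible. Hence $U$ is monochromatic.

For each $v\in U$, the copy of $G_c$ attached to $v$ is $(c,z_c)$-robust, so at least $z_c$ of its vertices have the colour of $v$. Thus the monochromatic component containing $U$ has more than $z_{c+1}^2z_c$ vertices. By \eqref{Beta}, $z_{c+1}^2z_c\geq k^{2\beta_{c+1}+\beta_c}=k$, which is a contradiction.
\end{proof}

Given a large integer $n$, apply Lemma~\ref{Robust} with $k$ a small constant multiple of $n^{1/\alpha_c}$, rounded down, and add isolated vertices. We obtain:

\begin{thm}
\label{MinorLower}
For each fixed $c\geq1$ and every $n$, there is an $n$-vertex $K_{c+4}$-minor-free graph in which every $c$-colouring has a monochromatic component with $\Omega(n^{1/\alpha_c})$ vertices.
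\end{thm}

For $c\geq2$ these graphs contain large grids joined to a vertex, so they exclude no fixed apex graph. For Theorem~\ref{ApexUpper} we need a different construction. It starts from a planar graph modelled on the two-colour example of Linial et al.~\cite{LMST}. A triangle is \emph{rainbow} if its vertices have three different colours.

\begin{lem}
\label{Rainbow}
For every integer $t\geq1$ there is a plane triangulation with \Oh{t^3} vertices in which every colouring with clustering $t^2$, using any number of colours, has a rainbow face.
\end{lem}

\begin{proof}
Take a grid with $t$ rows and $2t$ columns, and add $t$ leaves adjacent to each vertex of its top row. Take $t+1$ disjoint copies of this graph, and add a vertex $x$ adjacent to all the added leaves. The result is planar. Add edges to obtain a plane triangulation $G$.

Suppose that $G$ has a colouring with clustering $t^2$ and no rainbow face. Let $M$ be the monochromatic component containing $x$. Some copy has fewer than $t$ vertices in $M$. In this copy, $M$ avoids some row, and avoids at least $t+1$ columns together with their leaves. So some component $D$ of $G-M$ contains more than $t^2$ neighbours of $x$.

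Both $D$ and $G-D$ are connected. So the edges leaving $D$, all of which go to $M$, form a minimal edge-cut, and thus correspond to a cycle in the dual of $G$. Two successive edges of this cycle lie on a common face. If their ends in $D$ are distinct, then these ends are adjacent, and the third vertex of the face is in $M$. Neither end has the colour of $M$, and the face is not rainbow, so the two ends have the same colour. It follows that all the vertices of $D$ with a neighbour in $M$ lie in one monochromatic component. This component has more than $t^2$ vertices, which is a contradiction.
\end{proof}

\begin{thm}
\label{ApexLower}
For each fixed $c\geq2$ there is an apex graph $H$ such that, for every $n$, there is an $n$-vertex $H$-minor-free graph in which every $c$-colouring has a monochromatic component with $\Omega(n^{2/(2c-1)})$ vertices.
\end{thm}

\begin{proof}
For $c=2$ this follows from Lemma~\ref{Rainbow} with $H=K_5$. Assume that $c\geq3$, and let $k:=t^2$. We use the following standard graphs \cite{Survey}. Let $L_0$ be a single vertex, and let $L_{j+1}$ be obtained by attaching $k$ copies of $L_j$ to a new vertex. Then $L_j$ has \Oh{k^j} vertices and treewidth at most $j$. In a colouring of $L_{j+1}$ with clustering $k$, some copy of $L_j$ avoids the colour of the new vertex. By induction, $L_j$ is not $j$-colourable with clustering $k$.

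Let $G$ be obtained from the triangulation in Lemma~\ref{Rainbow} by attaching $3k$ copies of $L_{c-3}$ to each face. Then $G$ has $\Oh{k^{3/2}\cdot k\cdot k^{c-3}}=\Oh{k^{c-1/2}}$ vertices. Suppose that $G$ has a $c$-colouring with clustering $k$. Some face is rainbow. Fewer than $3k$ of the vertices attached to this face have one of its three colours. So some copy of $L_{c-3}$ uses at most $c-3$ colours, which is a contradiction.

Let $H$ be obtained by joining a vertex to a 3-connected planar graph with treewidth greater than $c$. Then $H$ is apex, 4-connected and non-planar. Since $G$ is built by clique-sums over triangles from a planar graph and graphs of treewidth at most $c$, it is $H$-minor-free. Choosing $t$ as large as $n$ allows and adding isolated vertices completes the proof.
\end{proof}

\section{Reflections}

1.~The proofs also answer a deletion question. Fix $c\geq1$ and a graph $H$ containing $K_{c+4}$ as a minor. Let $k$ be large, and let $n$ be at least a large constant times $k^{\alpha_c}$. How many vertices must be deleted from an $n$-vertex $H$-minor-free graph, in the worst case, to make it $c$-colourable with clustering $k$? The answer is $\Theta(nk^{1-\alpha_{c+1}})$. The upper bound is Lemma~\ref{Induction}(b) applied with $k/K$, and the lower bound comes from disjoint copies of $G_c$. For $c=1$ this is the classical $\Theta(n/k^{1/2})$ bound on $k$-separators. The next two cases are $\Theta(n/k^{5/4})$ and $\Theta(n/k^{15/8})$.

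2.~Our exponents are tight when the excluded minor is large enough in terms of $c$. Some such condition is needed, since $K_h$-minor-free graphs are $(h-1)$-colourable with bounded clustering \cite{DEMW}. We do not determine the exponent for each individual pair $(H,c)$. For example, can $K_{c+4}$ be replaced by $K_{c+3}$ in Theorem~\ref{MinorLower}?

3.~For graphs of bounded layered treewidth, Theorems~\ref{LayeredUpper} and~\ref{ApexLower} place the worst-case exponent between $\frac{2}{2c-1}$ and $\frac{1}{c-1}$. The proof of Theorem~\ref{ApexUpper} does not apply to these graphs, because it contracts the separator, and contraction can increase layered treewidth. What is the correct exponent in this setting?

\end{document}
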